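# On the Parameterized Space Complexity of Almost-NAE-2SAT and Edge Cut Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem ALMOST-NAE-2SAT asks whether all but $k$ clauses of a 2CNF can be satisfied in the not-all-equal sense. Bannach, Skambath, and Tantau placed it in para-NL$^\uparrow$ and asked whether it lies in para-L$^\uparrow$. We determine its exact complexity: it is complete for para-L, that is, for deterministic space $f(k)+O(\log n)$. We prove the same upper bound for $s$-$t$-cuts of size $k$ in undirected graphs, edge multiway cut, $p$-way cut, unique label cover, and minimum bisection. All these problems thus have algorithms that run in fpt-time and in logarithmic space *simultaneously*, and they can be solved in parallel time $O(\log n)$, independently of $k$. The results rest on a structural theorem about arbitrary graphs: the $m$ edges of any graph can be colored with $f(k,\varepsilon)\cdot m^{\varepsilon}$ colors such that contracting all edges outside any $k$ color classes leaves a graph without large bonds, and hence of bounded treewidth. A pseudorandom circulation provides such a coloring.

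## 1 Introduction

Many optimization problems ask us to remove $k$ constraints from a system whose satisfiability is a question of undirected connectivity. Examples are separating two vertices, making a graph bipartite, and nae-satisfying a 2CNF. For $k=0$, Reingold's theorem [23] solves them in logarithmic space. For larger $k$, one can try all sets of $k$ constraints in space $O(k\log n)$, which takes time $n^{\Theta(k)}$, or run an fpt-algorithm, which typically takes polynomial space. The class para-L of problems solvable in space $f(k)+O(\log n)$ combines the advantages of both. It also lies in para-AC$^1$, so its problems can be solved in parallel time $O(\log n)$ by fpt-many processors.

Bannach, Skambath, and Tantau [3] classified variants of MAX-SAT within such classes. For their central problems, the bounds do not match. In particular, $\mathrm p_k$-ALMOST-NAE-2SAT is hard for para-L, while their algorithm places it in para-NL$^\uparrow$: it chains parameter-many *nondeterministic* logspace computations, which compute augmenting paths. They asked whether a chain of *deterministic* computations suffices, that is, whether the problem lies in para-L$^\uparrow$.

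We show that no chain is needed. This requires a different approach to small cuts, because a para-L machine can neither store $k$ edges nor nest $k$ calls to Reingold's algorithm. Our algorithm computes no augmenting paths. It colors the edges once, guesses the $k$ colors that occur in a solution, and contracts everything else.

Independent random colors would not work. If every edge of an expander is replaced by a long path, then every color occurs on every path, and the expander survives the contraction. We therefore use the values of a *circulation* as colors, which gives each such path a single color. We prove that this choice works for every graph, even if the circulation is generated from a logarithmic number of random bits.

**Table 1.** Problems studied in this paper. The parameter $k$ bounds the number of deleted edges or violated constraints, and $d$ is the domain size. Previous bounds are the best ones known to us in the chain from para-L to para-P. All new bounds appear in Corollaries 5.3 and 5.4.

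| Problem | Previous bound | This paper | Constructive |
|---|---|---|---|
| $\mathrm p_k$-ALMOST-NAE-2SAT | para-NL$^\uparrow$ [3] | para-L-complete | yes |
| $\mathrm p_k$-EDGE-BIPARTIZATION | para-NL$^\uparrow$ [3] | para-L | yes |
| $\mathrm p_k$-$s$-$t$-CUT (undirected) | para-NL$^\uparrow$ [3] | para-L | yes |
| $\mathrm p_k$-EDGE-MULTIWAY-CUT | para-P [17] | para-L | yes |
| $\mathrm p_{k,d}$-UNIQUE-LABEL-COVER | para-P [7] | para-L | yes |
| $\mathrm p_k$-MIN-BISECTION | para-P [10] | para-L | yes |
| $\mathrm p_k$-$p$-WAY-CUT | para-P [16] | para-L | decision |

**Contribution I.** We prove that the edges of every graph can be colored with $f(k,\varepsilon)\cdot m^\varepsilon$ colors such that every bond (inclusion-minimal cut) with more than $g(k,\varepsilon)$ edges receives more than $k$ colors (Theorem 3.1). A list containing such a coloring can be computed in parameterized logarithmic space.

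**Contribution II.** For any system of permutation constraints, we compile the set of *all* assignments that violate at most $k$ constraints into an arithmetic formula of fpt-size (Theorem 4.1). This again takes only parameterized logarithmic space.

**Contribution III.** Evaluating the formula yields the results in Table 1. They answer the question from [3] and close the gap between its bounds for $\mathrm p_k$-ALMOST-NAE-2SAT. To the best of our knowledge, space $f(k)+O(\log n)$ was not known to suffice even for deciding whether two vertices are joined by $k$ edge-disjoint paths.

**Related Work.** Parameterized space classes are studied systematically in [13]. The logspace theorems of Bodlaender and Courcelle by Elberfeld, Jakoby, and Tantau [12] treat the treewidth as a constant. We borrow two ideas from that work: balancing decompositions, and reading solution sizes off a polynomial. Sequential algorithms reduce cut problems to simpler graphs through treewidth reduction [18], randomized contractions [7, 16], or unbreakable decompositions [10]. These methods work recursively, whereas we contract only once. Contraction decompositions with a fixed edge partition are known for minor-free graphs [11].

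Nešetřil, Ossona de Mendez, and Zhu [20] showed that boundedly many edge colors suffice to give all long *cycles* many colors exactly on classes of bounded expansion. Theorem 3.1 is a dual statement that needs no assumption on the graph. They also considered a version for cuts in which small cuts must be rainbow, and observed that it needs polynomially many colors.

Pritchard and Thurimella [22] introduced random circulations for *recognizing* small cuts. Our analysis also uses the thresholded well-linked sets of Chalermsook et al. [6], repeated contraction of low-diameter clusters as in [2, 14], and Marx's important cuts [17]. The new step is Lemma 3.5, which finds an almost-linear number of small witnesses that account for all large bonds.

**Organization of this Paper.** Section 2 fixes notation and lists the results we cite. Section 3 proves the coloring theorem, Section 4 constructs the formula, and Section 5 derives the algorithms.

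## 2 Background on Cuts, Constraints, and Classes

**Graphs, Cuts, and Bonds.** Graphs $G=(V,E)$ are undirected, have $m$ edges, and may have parallel edges. Input graphs have no loops. We write $E(A,A')$ for the set of edges between disjoint vertex sets and put $\delta(A)=E(A,V\setminus A)$. A vertex set is *connected* if it induces a connected graph. A *cut* is a set of the form $\delta(A)$, and a *bond* is an inclusion-minimal nonempty cut. Cycles are viewed as edge sets, and two parallel edges form a cycle. Logarithms have base 2. We use the following textbook properties.

- An edge set is a cut iff it meets every cycle in an even number of edges. In particular, a cut restricts to a cut of every subgraph.
- Every cut is a disjoint union of bonds. In a connected graph, a nonempty cut $\delta(A)$ is a bond iff $A$ and $V\setminus A$ are connected.
- The fundamental cycles of a spanning forest form an $\mathbb F_2$-basis of the edge sets in which all degrees are even.
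- Let $G.U$ arise from $G$ by contracting all edges *outside* $U\subseteq E$, where edges of $U$ may become loops. The bonds of $G.U$ are the bonds of $G$ contained in $U$.

Two edge sets are *equivalent*, written $S\sim S'$, if $S\triangle S'$ is a cut. A tuple of edge sets is *independent* if no nonempty subfamily has a cut as its symmetric difference. Replacing sets by equivalent ones preserves independence.

**Unique Constraint Systems.** A *system* consists of a graph $G$, a domain $[d]=\{1,\dots,d\}$, and, for each edge $e$ with ordered ends $u,v$, a permutation $\pi_e$ of $[d]$. An assignment $\beta\colon V\to[d]$ *satisfies* $e$ if $\beta(v)=\pi_e(\beta(u))$, and *violates* it otherwise.

**Parameterized Logarithmic Space.** Let $N$ denote the input length. A problem is in para-L, and a function is in para-FL, if it can be computed deterministically in space $f(k)+O(\log N)$ for some computable $f$. Constants hidden in $O(\cdot)$ never depend on parameters. The class para-FL is closed under composition, and its functions take time $f'(k)\cdot N^{O(1)}$. We will use that $k\log\log N\le f(k)+\log N$ for a computable $f$.

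**Fact 2.1** ([21, 23]). *Connected components and spanning forests can be computed in logarithmic space.*

**Fact 2.2** (Important cuts, [17], [9, Section 8.2]). *Let $v\in C\subsetneq V$ and $p\in\mathbb N$. There is a family of at most $4^p$ sets $R\subseteq C$ with $|\delta(R)|\le p$ such that every connected $A$ with $v\in A\subseteq C$ and $|\delta(A)|\le p$ is contained in one of them.*

**Fact 2.3** (Small-bias generators, [1, 19]). *For $n\in\mathbb N$ and $\eta>0$, there is a generator with seed length $O(\log(n/\eta))$, computable in space $O(\log(n/\eta))$, whose output $r\in\mathbb F_2^n$ satisfies $|\mathbb E(-1)^{\langle a,r\rangle}|\le\eta$ for all $a\ne0$.*

By Fourier inversion, any $s$ linearly independent parities of $r$ take any prescribed values with probability at most $2^{-s}+\eta$.

**Fact 2.4** ([4, 5, 8]). *Given a formula with gates $+$ and $\times$ and leaves $0$ and $1$, the binary representation of its integer value can be computed in logarithmic space.*

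## 3 Giving Many Colors to Large Bonds

This section proves the following theorem.

**Theorem 3.1.** *There is a computable function $f$ such that, for all integers $k\ge1$ and $t\ge 2k$, every graph with $m\ge1$ edges has an edge coloring with at most $f(t)\cdot m^{3/t}$ colors in which every bond with more than $t^t$ edges receives more than $k$ colors. In space $f(t)+O(\log N)$ one can compute a list of colorings, each within this bound on the number of colors, that contains such a coloring.*

Choosing $t\ge 3/\varepsilon$ gives Contribution I. The algorithms use the following consequence.

**Corollary 3.2.** *Let $k\ge 1$ and $g=(2k)^{2k}$. A function in para-FL maps $(G,k)$ to a list of edge sets such that every $F\subseteq E$ with $|F|\le k$ is contained in a listed set $U$ for which all bonds of $G.U$ have at most $g$ edges.*

*Proof.* Take $t=2k$. For every listed coloring and every $k$-tuple of colors, output the union of these color classes. A tuple takes $f'(k)+O(\log m)$ bits. For the good coloring, every bond inside such a union has at most $g$ edges, and one of the unions contains $F$. ∎

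Throughout the section, put
$$L=t^t,\qquad \lambda=2^{2L+1},\qquad \ell=\lceil\log 2m\rceil,\qquad \Delta=12\lambda\ell^2 .$$
The objects in Sections 3.1 and 3.2 occur only in the analysis. The algorithm never computes them.

### 3.1 A Hierarchy of Linked Clusters

For a partition of a vertex set $S$ into $A$ and $A'$, write
$$c=|E(A,A')|,\qquad a=|E(A,V\setminus S)|,\qquad a'=|E(A',V\setminus S)|.$$
The partition is *violating* if $c\le L$, $a>c$, and $a'>c$. Following [6], we call $S$ *linked* if it has no violating partition.

**Lemma 3.3.** *Let $\Gamma$ be a connected loopless graph with $m'$ edges, $1\le m'\le m$. Its vertices can be partitioned into linked sets, each inducing a connected graph of diameter at most $\Delta$, such that at most $m'/2$ edges join different sets.*

*Proof.* Define $\theta(0)=1$ and $\theta(x)-\theta(x-1)=\min(2^{x-1},\lambda)$. Then $\theta$ is convex and $\theta(x)\ge x+1$. Moreover, $\theta(x)=2^x$ for $x\le 2L+1$, and $\theta(x)=\lambda(x-2L)$ for $x\ge2L+1$. Let $\operatorname{vol}(S)$ be the sum of the degrees in $\Gamma$ of the vertices in $S$. Give a partition $\mathcal P$ the potential
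$$\Psi(\mathcal P)=\sum_{S\in\mathcal P}\Bigl(\theta(|\delta(S)|)+\frac{\operatorname{vol}(S)\log\operatorname{vol}(S)}{2\ell}\Bigr).$$
The partition with one part has potential at most $1+m'$. Among all partitions of potential at most $1+m'$, choose one with the most parts. Since $\theta(x)\ge x+1$, we have $\sum_S|\delta(S)|\le m'$. So at most $m'/2$ edges join different parts.

Splitting a part $S$ into nonempty sets $A,A'$ must increase $\Psi$. It decreases the sum of the terms $\operatorname{vol}\cdot\log\operatorname{vol}$ by at least the smaller of the two volumes. Hence
$$\theta(a+c)+\theta(a'+c)-\theta(a+a')>\frac{\min(\operatorname{vol}A,\operatorname{vol}A')}{2\ell}>0.\tag{1}$$

Suppose the split is violating. If $a+c$ and $a'+c$ are both at least $2L+1$, the left side of (1) equals $\lambda(2c-2L)\le0$. Otherwise, say $a+c\le2L$. Then
$$\theta(a+c)=2^{a+c}\le\theta(a+a')-\theta(a+a'-1)\le\theta(a+a')-\theta(a'+c).$$
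Both cases contradict (1), so $S$ is linked.

As $\Gamma$ is connected, a split with $c=0$ would be violating. So every split has $c\ge1$. By convexity and the bound $\lambda$ on the increments of $\theta$, the left side of (1) is at most $2\lambda c+1\le3\lambda c$. Therefore
$$c\ge\frac{\min(\operatorname{vol}A,\operatorname{vol}A')}{6\lambda\ell}.$$
A ball in $\Gamma[S]$ of volume at most $\operatorname{vol}(S)/2$ thus grows in volume by a factor of at least $1+1/(6\lambda\ell)$ when its radius increases by one. Since $2^\ell\ge\operatorname{vol}(S)$, every ball of radius $6\lambda\ell^2$ contains more than half of the volume of $S$. Any two such balls intersect, which gives the diameter bound. ∎

**Lemma 3.4.** *Let $G$ be connected with at most $m$ edges. There are successively coarser partitions $\mathcal P_0,\dots,\mathcal P_h$ of $V$, where $h\le\ell$, $\mathcal P_0$ consists of singletons, and $\mathcal P_h=\{V\}$, with the following properties.*

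1. *Every member of every $\mathcal P_j$ is connected and linked in $G$.*
2. *For $C\in\mathcal P_j$ with $j\ge1$, let $\Gamma_C$ arise from $G[C]$ by contracting the members of $\mathcal P_{j-1}$ inside $C$ and deleting loops. Then $\Gamma_C$ has diameter at most $\Delta$.*

We call the members of $\mathcal P_j$ the *clusters of level $j$*, and the members of $\mathcal P_{j-1}$ inside $C$ the *subclusters* of $C$.

*Proof.* Obtain $\mathcal P_j$ by contracting the members of $\mathcal P_{j-1}$, deleting loops, and applying Lemma 3.3. The number of edges halves each time, so $\ell$ steps suffice. It remains to show, by induction, that clusters are linked in $G$. Singletons are linked.

Suppose a violating partition $(A,A')$ of $C$ splits a subcluster $K$, and let $c_K\le c\le L$ be the number of edges between $A\cap K$ and $A'\cap K$. Since $K$ is linked, one of these sets, say $A\cap K$, sends at most $c_K$ edges out of $K$. Let $z$ of these edges leave $C$, and move $A\cap K$ to $A'$. This removes $c_K$ edges from $E(A,A')$ and adds at most $c_K-z$. So $c$ drops by at least $z$, while $a$ drops by exactly $z$ and $a'$ does not drop. The partition is still violating and splits fewer subclusters.

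Repeating this step gives a violating partition that splits no subcluster. This contradicts the linkedness provided by Lemma 3.3. ∎

### 3.2 Few Witnesses for All Large Bonds

A graph can have exponentially many bonds. Up to equivalence, however, each large bond contains a member of one small family. The point of the next lemma is that the exponent of $m$ does not grow with $t$.

**Lemma 3.5.** *Let $M=2^{8L+9}\ell^4$. Every graph with $m$ edges has a family $\mathcal W$ of at most $m\cdot M^t$ independent $t$-tuples of edge sets with the following property. For every bond $D$ with $|D|>L$, there are $(S_1,\dots,S_t)\in\mathcal W$ and sets $B_1,\dots,B_t\subseteq D$ with $S_i\sim B_i$ for all $i$.*

*Proof.* We treat the components separately and produce at most $M^t$ tuples per edge. So let $G$ be connected, and fix the hierarchy from Lemma 3.4.

**Step 1: The sets near an edge.** For an edge $e$, let $\mathcal N(e)$ contain $\{e\}$ and all sets $E(A,V\setminus C)$ where $C$ is a cluster, $A\subseteq C$ is connected and contains an end of $e$, and $|\delta(A)|\le2L$.

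Fix the end of $e$ and the cluster $C$. If $C=V$, only the empty set arises. Otherwise, Fact 2.2 with $p=2L$ shows that $A$ lies in one of $4^{2L}$ sets $R\subseteq C$. Then $E(A,V\setminus C)$ is one of the at most $2^{2L}$ subsets of $\delta(R)$. Hence
$$|\mathcal N(e)|\le1+2(h+1)64^L\le 5\ell\cdot64^L=:\nu.$$

**Step 2: The family.** For every cluster $C$ of positive level and every edge set $S$, fix a cycle $Z(C,S)$ of $\Gamma_C$ that has at most $2\Delta+1$ edges and meets $S$ in an odd number of edges, if such a cycle exists. Let $\mathcal W$ consist of the independent tuples of the following two types.

- *Type 1.* There is an edge $e$ with $S_1,\dots,S_t\in\mathcal N(e)$.
- *Type 2.* There are an edge $e$ and a cluster $C$ containing both its ends such that $S_1\in\mathcal N(e)$ and, for $1\le i<t$, the set $S_{i+1}$ lies in $\mathcal N(e')$ for some edge $e'$ of $Z(C,S_1\triangle\cdots\triangle S_i)$.

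Each edge $e$ gives rise to at most $(h+1)\bigl((2\Delta+1)\nu\bigr)^t\le M^t$ tuples.

**Step 3: Decomposing a bond.** Let $D$ be a bond with $|D|>L$. We build a rooted tree whose nodes are subsets of $D$. Each inner node is a bond $B$ of $G[C]$ for an associated cluster $C$, and the root is $D$ with the cluster $V$ of level $h$. The children of $B$ are:

- a leaf $\{e\}$ for each edge $e\in B$ that joins different subclusters of $C$;
- for each subcluster $K$, the bonds in a fixed partition of the cut $B\cap E(G[K])$ into bonds of $G[K]$, each associated with $K$.

The children of $B$ partition $B$.

We assign a set $B^*$ to each node $B$ with $|B|\le L$. For a leaf, put $B^*=B$. For an inner node with cluster $C$, linkedness shows that one of the two connected sides $A$ of $B$ in $G[C]$ has $|E(A,V\setminus C)|\le|B|$. Put $B^*=E(A,V\setminus C)$. Then $\delta(A)$ is the disjoint union of $B$ and $B^*$, it has at most $2L$ edges, and each of these has an end in $A$. In both cases,
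$$B^*\sim B,\qquad\text{and}\qquad B^*\in\mathcal N(e)\ \text{ for all }e\in B\cup B^*.\tag{2}$$
Moreover, if $P$ is a child of a node with cluster $C$, then no edge of $P^*$ lies inside a subcluster of $C$.

Choose a node with more than $L$ edges whose proper descendants all have at most $L$ edges. We distinguish two cases for the subtree rooted at this node.

**Step 4: Every node of the subtree has at most $t$ children.** Follow largest children down to a leaf $\{e\}$. The size starts above $t^t$ and shrinks by a factor of at most $t$ per step. So the path contains nodes $B_1\subsetneq\dots\subsetneq B_t\subsetneq D$ of size at most $L$, all containing $e$.

The symmetric difference of a nonempty subfamily of these sets is a nonempty proper subset of the bond $D$, and hence not a cut. By (2), the tuple $(B_1^*,\dots,B_t^*)$ is independent and of type 1.

**Step 5: Some node $B$ of the subtree has more than $t$ children.** Let $C$ be its cluster. All its children have at most $L$ edges. We choose distinct children $B_1,\dots,B_t$ such that $(B_1^*,\dots,B_t^*)$ is of type 2. Take any child as $B_1$ and any $e\in B_1$. Suppose that $B_1,\dots,B_i$ are chosen, where $i<t$, and put $S=B_1^*\triangle\cdots\triangle B_i^*$.

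The set $B_1\cup\dots\cup B_i$ is a nonempty proper subset of the bond $B$ of $G[C]$. So some cycle of $G[C]$ meets it oddly, and by (2) this cycle also meets $S$ oddly. As $S$ has no edges inside subclusters, the image of the cycle in $\Gamma_C$ is an edge set with even degrees that meets $S$ oddly. It is a sum of fundamental cycles of a breadth-first tree of $\Gamma_C$, each of length at most $2\Delta+1$. One of them meets $S$ oddly, so $Z=Z(C,S)$ exists.

Extend $Z$ to a cycle $\hat Z$ of $G[C]$ by adding paths inside the subclusters. Summing over all children $P$ of $B$ gives
$$\sum_P|Z\cap P^*|=\sum_P|\hat Z\cap P^*|\equiv\sum_P|\hat Z\cap P|=|\hat Z\cap B|\equiv0\pmod2 .$$
The children chosen so far contribute an odd number to the left side. Hence there is a further child $B_{i+1}$ such that $B_{i+1}^*$ contains an edge $e'$ of $Z$. By (2), $B_{i+1}^*\in\mathcal N(e')$, as required.

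Finally, $B_1,\dots,B_t$ are nonempty and disjoint, and they do not cover $D$. So they are independent, and $(B_1^*,\dots,B_t^*)\in\mathcal W$. ∎

### 3.3 Colors from Circulations

*Proof of Theorem 3.1.* Put
$$b=\lceil 2\log(4m)/t\rceil+2\lceil\log M\rceil+2k.$$
Compute a spanning forest $T$, and let $Z_y$ be the fundamental cycle of an edge $y\notin T$. Use Fact 2.3 with $\eta=2^{-tb}$ to generate vectors $r(y)\in\mathbb F_2^b$ for these edges. Color each edge $e$ with
$$\varphi(e)=\sum_{y\notin T:\ e\in Z_y}r(y)\in\mathbb F_2^b .$$

There are $2^b\le f(t)\cdot m^{3/t}$ colors, because $M^2=2^{16L+18}\ell^8$ and $\ell^8\le f'(t)\cdot m^{1/t}$. The seed length is
$$O(\log m+tb)=O(\log m+t\log\ell+tL)\le f(t)+O(\log m).$$
By Fact 2.1, the colorings for all seeds can be listed in the claimed space. We show that one of them is good.

For an edge set $S$, put
$$\varphi(S)=\sum_{e\in S}\varphi(e)=\sum_{y\notin T}|S\cap Z_y|\cdot r(y).$$
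The vector $(|S\cap Z_y|\bmod2)_{y\notin T}$ is linear in $S$ and vanishes iff $S$ is a cut. Therefore equivalent sets have the same value of $\varphi$. Also, for an independent tuple, the entries of the $t\times b$ matrix with rows $\varphi(S_1),\dots,\varphi(S_t)$ are $tb$ linearly independent parities of the generator's output.

At most $2^{k(t+b)}$ such matrices have rank at most $k$, and each occurs with probability at most $2\cdot2^{-tb}$. Since $k\le t/2$, a fixed tuple yields rank at most $k$ with probability at most
$$2^{1+kt-tb/2}\le\frac1{2mM^t}.$$
So for some seed, all tuples in the family $\mathcal W$ of Lemma 3.5 yield rank greater than $k$.

Fix this seed, and let $D$ be a bond with more than $L$ edges. Take $S_i\sim B_i\subseteq D$ from Lemma 3.5. Each $\varphi(S_i)=\varphi(B_i)$ is a sum of colors that occur on $D$. These sums span a space of dimension greater than $k$, so more than $k$ colors occur on $D$. ∎

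## 4 Formulas for Almost-Satisfying Assignments

For a system on $G$, introduce indeterminates $X_{v,a}$ for $v\in V$ and $a\in[d]$, and put $X^\beta=\prod_{v\in V}X_{v,\beta(v)}$. A *formula* has gates $+$ and $\times$, and its leaves are indeterminates, $0$, or $1$.

**Theorem 4.1.** *A function in para-FL, with parameter $k+d$, maps a system and a number $k$ to a formula whose monomials are exactly the $X^\beta$ for the assignments $\beta$ that violate at most $k$ constraints.*

Monomials may have coefficients greater than one. We first decompose the contracted graphs from Corollary 3.2. Ordinary dynamic programming on the decomposition would store $f(k)$ bits on each of $\log N$ levels, which is too much. We therefore stop only at the at most $k$ nodes where the violated constraints branch.

### 4.1 Decomposing Graphs Without Large Bonds

A *decomposition* of a graph $H$ is a rooted binary tree with a set $E_p\subseteq E(H)$ at each node $p$. The root has all edges, the sets of two siblings partition the set of their parent, and a leaf has at most one edge. The *boundary* $\partial p$ consists of the vertices incident both with an edge in $E_p$ and with an edge outside $E_p$.

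**Lemma 4.2.** *A logspace function maps every graph $H$, possibly with loops, to a decomposition of depth $O(\log N)$. If all bonds of $H$ have at most $g\ge1$ edges, then all boundaries have at most $4(g^2+1)$ vertices.*

*Proof.* Add bridges to make $H$ connected. The only new bonds are these bridges, and removing them at the end can only shrink boundaries. If there are no edges, one node suffices. Otherwise, compute a spanning tree $T$.

For each vertex $v$, create a path $P_v$ with one node $(v,e)$ for every edge $e$ at $v$. Order it so that edges leading into the same component of $H-v$ are consecutive. For each $e=uv\in T$, join $(u,e)$ and $(v,e)$. The result is a tree $R$ of maximum degree 3. *Place* each edge of $H$ at one of its at most two nodes.

Fix an edge $\rho$ of $R$. An edge of $H$ *crosses* $\rho$ if its two nodes lie on different sides of $\rho$. We claim that at most $g^2$ edges cross.

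- If $\rho$ comes from $T$, the crossing edges form a fundamental cut. This is a bond, so it has at most $g$ edges.
- If $\rho$ lies on $P_v$, a crossing edge is not in $T$, and its fundamental cycle uses two edges at $v$ on different sides of $\rho$. Both lead into the same component $K$ of $H-v$, and only one component has edges on both sides of $\rho$. The bond $\delta(K)$ has at most $g$ edges. Each of them lies on at most $g$ fundamental cycles, since fundamental cuts have at most $g$ edges.

Suppose that edges at a vertex $z$ are placed on both sides of $\rho$. Then either $\rho$ lies on $P_z$, or one of these edges crosses $\rho$ and is placed at its other end. So there are at most $g^2+1$ such vertices $z$.

Now split $R$ recursively into subtrees, each with at most four leaving edges, until single nodes remain.

- A subtree with at most three leaving edges is split at an edge that leaves at most $3/4$ of its nodes on either side.
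- A subtree with four leaving edges is split at an edge that has two of them on either side.

Both kinds of edges exist because $R$ has maximum degree 3. Of any two consecutive splits, one is of the first kind, so the depth is $O(\log N)$. Let $E_p$ contain the edges placed in the subtree $p$. Every vertex in $\partial p$ has edges placed on both sides of a leaving edge, so $|\partial p|\le4(g^2+1)$.

The tree $R$ is computable by Fact 2.1. A subtree is described by one node and its leaving edges. We recover it from its address, a string of $O(\log N)$ bits, by replaying the splits from the root and storing only the current subtree. ∎

### 4.2 Constructing the Formula

Consider a system in which some vertices are *pinned* to given values and some are *marked*. Its *exact polynomial* is the sum of $\prod_{v\text{ marked}}X_{v,\beta(v)}$ over all assignments $\beta$ that satisfy all constraints and pins. Contradictory pins give the polynomial $0$.

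**Lemma 4.3.** *A formula for the exact polynomial can be computed in logarithmic space.*

*Proof.* Take a product over the connected components. In each component, a value for the first vertex determines all other values by propagation along a spanning tree. Sum over those values for which the result satisfies all constraints and pins, and output for each the product of the marked indeterminates. ∎

*Proof of Theorem 4.1.* If $k=0$ or there are no edges, use Lemma 4.3. Otherwise, put $g=(2k)^{2k}$ and $w=4(g^2+1)$. For every set $U$ from Corollary 3.2, apply Lemma 4.2 to $H=G.U$. Discard $U$ if some boundary has more than $w$ vertices.

For each remaining $U$, we construct a formula for the sum of $X^\beta$ over all $\beta$ that violate at most $k$ constraints, all of them in $U$. The sum of these formulas proves the theorem, since every set of at most $k$ constraints lies in a remaining $U$.

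**Subproblems.** Fix $U$. The vertices of $H$ are the components of $(V,E\setminus U)$, which we call *regions*. The first vertex of a region is its *leader*. We consider only assignments that satisfy all constraints outside $U$ in the regions on which they are defined. On each region, such an assignment is determined by the value of the leader.

For a node $p$ other than the root, let $I_p$ be the set of regions that are incident with $E_p$ and are not in $\partial p$. For the root, let $I_p$ contain all regions. Let $\sigma$ assign values to the leaders of $\partial p$, and let $0\le r\le k$. Define
$$P(p,\sigma,r)=\sum_\beta\ \prod_{v\text{ in a region of }I_p}X_{v,\beta(v)},$$
where $\beta$ ranges over the assignments to the regions in $I_p\cup\partial p$ that agree with $\sigma$ and violate exactly $r$ constraints of $E_p$. We need $\sum_{r\le k}P(\mathrm{root},\emptyset,r)$.

**The recurrence.** For $r=0$, the polynomial $P(p,\sigma,r)$ is an exact polynomial. For $r=1$, it is a sum of exact polynomials: sum over $e\in E_p$ and over the pairs of values that violate $e$, remove $e$, and pin its ends to these values.

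For $r\ge2$, there is a unique lowest node $q$ in the subtree of $p$ such that $E_q$ contains all violated constraints of $E_p$. It has two children $q_1,q_2$, and each contains a violated constraint. Therefore
$$P(p,\sigma,r)=\sum_{q}\ \sum_{\tau}\ \sum_{\substack{r_1+r_2=r\\ r_1,r_2\ge1}}Q(p,\sigma,q,\tau)\cdot P(q_1,\tau|_{\partial q_1},r_1)\cdot P(q_2,\tau|_{\partial q_2},r_2).\tag{3}$$
Here $q$ ranges over the inner nodes in the subtree of $p$, including $p$, and $\tau$ ranges over the assignments to the leaders of $\partial q_1\cup\partial q_2$. The factor $Q$ is the exact polynomial of the following system:

- Its vertices are those of the regions in $(I_p\cup\partial p)\setminus(I_{q_1}\cup I_{q_2})$.
- Its constraints are $E_p\setminus E_q$ and the constraints outside $U$ in these regions.
- Its pins are $\sigma$ and $\tau$.
- The vertices of the regions in $I_p\setminus(I_{q_1}\cup I_{q_2})$ are marked.

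To verify (3), observe that the three factors share only regions in $\partial q_1\cup\partial q_2$, whose assignments are determined by $\tau$. So their assignments combine freely. Each constraint of $E_p$ belongs to exactly one factor, and each vertex in a region of $I_p$ contributes its indeterminate to exactly one factor. Finally, an assignment $\beta$ determines $q$, $\tau$, $r_1$, and $r_2$.

**Space.** Write out the recurrence depth-first. As $r$ decreases in each call, the stack has at most $k$ frames. All nodes $p,q$ on the stack lie on one path from the root of the decomposition. We therefore store *one* address of $O(\log N)$ bits and describe each node by the length of a prefix, using $O(\log\log N)$ bits. After a call returns, we truncate the address. This suffices to advance $q$ to the next node in the subtree of $p$.

Each frame also holds $\sigma$, $\tau$, and a few counters, which take $O(w\log 2d+\log 2k)$ bits. Exact polynomials are written with $O(\log N)$ further bits, which are released afterwards. The total is
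$$O(\log N)+k\cdot O(\log\log N+w\log2d+\log 2k)\le f(k+d)+O(\log N).$$
The whole construction composes a constant number of para-FL functions. ∎

## 5 Cut Problems in Parameterized Logarithmic Space

All problems in Table 1 except the last are special cases of the following one.

**Problem 5.1** ($\mathrm p_{k,d}$-WEIGHTED-ALMOST-UNIQUE-CSP).

*Instance:* A system with domain $[d]$, weights $\omega(v,a)\in\mathbb N$ and a target $W\in\mathbb N$ in unary, and a number $k$.

*Parameter:* $k+d$.

*Question:* Is there an assignment $\beta$ that violates at most $k$ constraints and has $\sum_v\omega(v,\beta(v))=W$?

**Theorem 5.2.** *Problem 5.1 lies in para-L, and a solution can be computed in para-FL if one exists.*

*Proof.* Compute the formula from Theorem 4.1, make its gates binary, and substitute $Y^{\omega(v,a)}$ for $X_{v,a}$. The answer is yes iff the coefficient of $Y^W$ is nonzero.

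If the formula had $s$ leaves before the substitution, all coefficients of all subformulas are at most $2^s$. Put $Y=2^{s+1}$, written as a product of terms $1+1$. The coefficients of a subformula then appear as consecutive blocks of $s+1$ bits in its value. By Fact 2.4, we can read them in space logarithmic in $s$ and $N$.

To construct a solution, give the root the target $W$ and pass targets down as follows.

- A sum gate with target $z$ passes $z$ to its first child that has a nonzero coefficient at $Y^z$.
- A product gate passes $z_1$ and $z-z_1$ to its two children, for the least $z_1$ such that both corresponding coefficients are nonzero.

The original leaves that receive a target multiply to a monomial $X^\beta$ of weight $W$. To decide whether a given leaf receives a target, walk down to it and remember only the current gate and target. This allows us to output $\beta$. ∎

**Corollary 5.3.** *The problem $\mathrm p_k$-ALMOST-NAE-2SAT is complete for para-L. An optimal assignment can be computed in para-FL whenever it leaves at most $k$ clauses not nae-satisfied.*

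*Proof.* A clause on two different variables is nae-satisfied iff its literals have different values. This is a permutation constraint with $d=2$. Every other clause is nae-satisfied always or never, so we remove it and, in the latter case, decrease $k$. Apply Theorem 5.2 with all weights and the target equal to zero, trying the budgets $0,\dots,k$ in turn. Hardness for para-L holds already for $k=0$ [3, Section 4]. ∎

**Corollary 5.4.** *The remaining problems in Table 1 lie in para-L, and hence in para-AC$^1$. For all but $p$-way cut, solutions can be computed in para-FL.*

*Proof.* We can forbid values by giving them weight 1, giving all other values weight 0, and setting $W=0$.

- *Unique label cover* is Problem 5.1 with such lists of allowed values.
- *Edge bipartization* has $d=2$ and a disequality on every edge.
- For an *$s$-$t$-cut*, use $d=2$ and equalities, and force $s$ and $t$ to the values 1 and 2.
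- *Edge multiway cut* asks us to separate all terminals pairwise. Discard components with at most one terminal. A component with $j\ge2$ terminals requires at least $j-1\ge j/2$ deletions, so we reject if more than $2k$ terminals remain. Otherwise, use equalities and force each terminal to its own value.
- *Minimum bisection* asks for a cut with $\lfloor|V|/2\rfloor$ vertices on one side. Use $d=2$, equalities, $\omega(v,1)=1$, $\omega(v,2)=0$, and $W=\lfloor|V|/2\rfloor$.

The *$p$-way cut* problem asks whether deleting at most $k$ edges can leave at least $p$ components. If $G$ has $c$ components, put $d=p-c+1$. Accept if $d\le1$, and reject if $d>k+1$. Otherwise, pick one vertex from each component and identify these vertices. The question is now whether the equality system on the resulting connected graph has a *surjective* assignment to $[d]$ with at most $k$ violations.

For $S\subseteq[d]$, let $\Phi_S$ be the value of the formula from Theorem 4.1 when $X_{v,a}$ is 1 for $a\in S$ and 0 otherwise. By inclusion–exclusion, $\sum_S(-1)^{d-|S|}\Phi_S$ is the sum of the coefficients of the surjective assignments. We test whether it is positive by evaluating its positive and negative parts with Fact 2.4. ∎

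By Menger's theorem, the result for $s$-$t$-cuts also decides in para-L whether two vertices are joined by $k$ edge-disjoint paths, and whether a graph is $k$-edge-connected.

## 6 Conclusion and Outlook

We showed that allowing $k$ exceptions in a system of permutation constraints costs only an additive $f(k,d)$ in space. This determines the complexity of $\mathrm p_k$-ALMOST-NAE-2SAT and extends Reingold's theorem to small edge cuts, including balanced ones. For fixed $d$, our space bound is $2^{O(k\log k)}+O(\log n)$, so the running times do not compete with those of sequential fpt-algorithms.

The method is specific to undirected *edge* deletion. A deleted vertex can have many incident edges, so our results do not cover odd cycle transversal or vertex cuts. We leave open whether these lie in para-L. We also leave open whether $\mathrm p_k$-ALMOST-2SAT lies in para-NL, which would seem to require a directed substitute for random circulations. On the structural side, it would be interesting to know whether the number of colors in Theorem 3.1 can be made independent of $m$.
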